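\documentclass[english,12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\setmin}{\smallsetminus}

\begin{document}

\title[Arithmetic in complex function fields]{Arithmetic in complex function fields. \\ Isogenies and Hilbert symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the theory of $\C(t)$ is decidable.
We do not settle this question.
We show that every function field of one variable over an algebraically closed field of characteristic zero
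interprets the group of rational square classes together with all Hilbert symbols.
It follows that such a field interprets arithmetic as soon as one formula
singles out arbitrarily large finite sets of isogeny classes of elliptic curves with complex multiplication.
\end{abstract}

\maketitle

\section*{Introduction}

A field is {\em decidable} if some algorithm determines which sentences of the language of rings hold in it.
Many function fields are known to be undecidable:
rational function fields over formally real fields \cite{Denef},
complex function fields in at least two variables \cite{KR}, \cite{Eis},
and function fields of positive characteristic \cite{ES}.
For $\C(t)$ the question has been open for decades.

One line of attack uses elliptic curves.
A morphism between two curves is a point of the second over the function field of the first,
and so both the isogeny relation and the set of {\em singular moduli}
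(the $j$-invariants of elliptic curves with complex multiplication) are definable in $\C(t)$.
Scanlon \cite{Scanlon} proved, however, that the field $\C$ with a predicate for the singular moduli
is stable and decidable.
Using isogenies that respect a marked point of order two,
Dembner and Franklin \cite{DF}, and independently Conant, Freitag, Terry and Ye \cite{CFTY},
recently showed that $\C(t)$ has the strict order property.
Their work leaves decidability open.

We show that inside $\C(t)$ the singular moduli carry much more than their algebraic relations:
one can define how every prime decomposes in their fields of complex multiplication.
Let $\mathfrak{Q}$ be the structure whose three sorts are the group $G=\Q^\times/\Q^{\times2}$,
the set of primes, and the set of finite sets of primes.
It is equipped with the multiplication of $G$, with membership,
and with the ternary relation $(a,b)_p=-1$, where $(a,b)_p$ is the Hilbert symbol.

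\begin{Theorem}\label{main}
There are formulas without parameters that interpret $\mathfrak{Q}$ in every
function field of one variable $F$ over an algebraically closed field $k$ of characteristic zero.
Moreover, the map that sends a singular modulus $j\in k$
to the class in $G$ of the discriminant of its field of complex multiplication is definable.
\end{Theorem}

Section~\ref{sec1} contains the proof.
Its main step is a geometric test for an arithmetic condition.
The endomorphism field of an elliptic curve splits the quaternion algebra of a simple abelian surface
if and only if both are factors of a single member of a fixed family of Kuga--Satake varieties.

Theorem~\ref{main} falls short of undecidability.
In Section~\ref{sec2} we show that undecidability would follow from
any definable family of finite subsets of $G$ of unbounded size.
For instance, it would suffice to define one infinite set of singular moduli
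whose fields have pairwise coprime discriminants.
We do not know whether such a family or such a set exists.

\section*{Notation}

Throughout, $k$ and $F$ are as in Theorem~\ref{main},
and $B$ is the smooth projective curve with function field $F$.
Factors of abelian varieties are taken up to isogeny, and $\End^0=\End\otimes\Q$.
A class $a\in G$ is a {\em square at $p$} if it is a square in $\Q_p$.
A subset of $G$ is {\em independent} if it is linearly independent over $\mathbb{F}_2$.

\section{Abelian varieties over the constant field}\label{sec1}

We first recall the Kuga--Satake construction, see \cite{Deligne} and \cite[Chapter~4]{Huybrechts}.
Let $V=\Q^7$ with the quadratic form
$$
 q=x_1^2+\dots+x_5^2-x_6^2-x_7^2,
$$
and let $C(V)$ be its Clifford algebra, in which $v^2=q(v)$.
Let $\mathcal{J}\subseteq C(V)_\R$ be the set of products $J=e_1e_2$,
where $e_1,e_2\in V_\R$ are orthogonal and $q(e_1)=q(e_2)=-1$.
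Then $J^2=-1$, and left multiplication by $J$ makes $C(V)$
the first rational homology of a complex abelian variety $X_J$, determined up to isogeny.

These varieties form one algebraic family.
There are a quasi-projective $\Q$-scheme $S$ and a projective abelian scheme $\mathcal{X}\rightarrow S$
whose complex fibres are, up to isogeny, exactly the $X_J$ with $J\in\mathcal{J}$.
One can take for $S$ the Shimura variety of ${\rm GSpin}(V)$ at a sufficiently small level, see \cite[\S3]{MP}.
We fix this family.

The first lemma is the classical computation of the Kuga--Satake variety of a quaternion norm form.

\begin{Lemma}\label{construction}
Let $D$ be an indefinite quaternion algebra over $\Q$, and let $J_1,J_2\in D_\R$ have square $-1$.
Then left multiplication by $J_i$ makes $D$ the first rational homology of an abelian surface $A(J_i)$.
For some $J\in\mathcal{J}$ and some sign, $X_J$ is isogenous to a power of $A(J_1)\times A(\pm J_2)$.
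\end{Lemma}

\begin{proof}
The quadratic space $T=(D,\Nrd)$ has signature $(2,2)$, so it embeds into $V$ over $\R$.
It embeds over every $\Q_p$ since the codimension is $3$, and hence over $\Q$,
see \cite[63:21 and 66:3]{OMeara}.
The map $x\mapsto\left(\begin{smallmatrix}0&x\\ \bar{x}&0\end{smallmatrix}\right)$ identifies $C(T)$ with $M_2(D)$
and its even part $C^+(T)$ with $D\times D$.
The product of $x,y\in T$ becomes $(x\bar{y},\bar{x}y)$.

In $D_\R\cong M_2(\R)$ the elements $J_1$ and $J_2$ are conjugate,
and $J_2$ is conjugated to $-J_2$ by a matrix of negative determinant.
So there is $x\in D_\R$ with $\Nrd(x)=-1$ and $x^{-1}J_1x=\pm J_2$.
Put $y=J_1x$.
Then $\Nrd(y)=-1$, $x\bar{y}=J_1$ and $\bar{x}y=\mp J_2$.
As $J_1$ has trace zero, $x$ and $y$ are orthogonal.
Their Clifford product $J=(J_1,\mp J_2)$ therefore lies in $\mathcal{J}$.

Since $C(V)$ is a free left $C^+(T)$-module,
the Hodge structure of $X_J$ is a sum of copies of $(D,J_1)\oplus(D,\mp J_2)$.
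In particular $(D,J_1)$ is polarizable, and by symmetry so is $(D,J_2)$.
\end{proof}

For $J=e_1e_2\in\mathcal{J}$, let $T_J$ be the smallest subspace of $V$ whose real span contains $e_1$ and $e_2$.
It is nondegenerate of signature $(m-2,2)$, where $m=\dim T_J\leq7$.
The Hodge structure $C(V)$ is a sum of copies of $C^+(T_J)$.

\begin{Lemma}\label{dimension}
If $X_J$ has a simple factor of dimension $1$ and a simple factor of dimension $2$, then $\dim T_J=4$.
\end{Lemma}

\begin{proof}
Write $T=T_J$. This is an irreducible polarized Hodge structure of K3 type.
Let $\g\subseteq\mathfrak{so}(T)=\bigwedge^2T\subseteq C^+(T)$ be the Lie algebra of its Hodge group,
and let $L$ be its algebra of Hodge endomorphisms.
By Zarhin's theorem (\cite{Zarhin}, see also \cite[Chapter~3, \S3]{Huybrechts}),
$L$ is a totally real field or a CM field, taking adjoints induces complex conjugation on $L$,
and $\g$ consists of all elements of $\mathfrak{so}(T)$ that commute with $L$.

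The sub-Hodge structures of $C^+(T)$ are its $\g$-submodules under left multiplication.
By assumption there are irreducible ones of dimensions $2$ and $4$. In particular $m>2$.

If $L=\Q$, then $\g$ generates $C^+(T)$.
This algebra is simple or a product of two isomorphic simple algebras,
so all irreducible submodules have the same dimension, a contradiction.

Suppose that $L\neq\Q$ is totally real.
If $\dim_LT\leq2$, then $\g$ is commutative and thus contained in $L$.
This is impossible, since $\g\neq0$ consists of skew-adjoint maps and $L$ of self-adjoint maps.
Hence $[L:\Q]=2$ and $\dim_LT=3$.
Then $\g_\C=\mathfrak{so}_3\times\mathfrak{so}_3$,
and $C^+(T)_\C$ is a sum of copies of the tensor product of the two spin representations.
That product is irreducible of dimension $4$, so no submodule has dimension $2$.

Thus $L$ is a CM field and $m\in\{4,6\}$.
Assume that $m=6$, so that $[L:\Q]$ is $2$ or $6$.
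We show that no irreducible submodule $M$ has dimension $4$.

If $[L:\Q]=2$, then $\g_\C=\mathfrak{gl}_3$.
The constituents of $C^+(T)_\C$ are two characters and two representations of dimension $3$.
If $[\g,\g]$ has no nonzero invariants in $M$, then $3$ divides $\dim M$.
Otherwise $\g$ acts on $M$ through a single semisimple operator with at most two eigenvalues, and $\dim M\leq2$.

If $[L:\Q]=6$, then $\g$ is a Cartan subalgebra of $\mathfrak{so}(T)$.
The absolute Galois group of $\Q$ permutes its weights $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$ on $T$ transitively.
The weights on $C^+(T)$ are the vertices $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)$ of a cube,
and $\dim M$ is the length of a Galois orbit of vertices.
By transitivity, some Galois element acts as a rotation of order $3$ about a diagonal,
and complex conjugation acts as $-1$.
The group generated by these two symmetries has orbits of lengths $2$ and $6$.
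So no Galois orbit has length $4$.
\end{proof}

We can now prove the test announced in the introduction.

\beg0in{Lemma}\label{splitting}
For a simple abelian surface $A$ and an elliptic curve $E$ over $k$, the following are equivalent:
\begin{enumerate}
\item There is $s\in S(k)$ with $\Hom(A,\mathcal{X}_s)\neq0$ and $\Hom(E,\mathcal{X}_s)\neq0$.
\item $\End^0(A)$ is a quaternion algebra over $\Q$, and $\End^0(E)$ is an imaginary quadratic field that splits it.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both conditions are invariant under extensions of algebraically closed fields.
For (1), spread out $s$ and the two homomorphisms and specialize.
All data are defined over a finitely generated field, so we may assume that $k=\C$.

Assume (1), with $\mathcal{X}_s$ isogenous to $X_J$.
By Lemma~\ref{dimension}, $T=T_J$ has dimension $4$.
So $C^+(T)$ is the homology of a fourfold $A\times E\times E'$, for some elliptic curve $E'$,
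and it acts on this fourfold by right multiplication.
The action preserves the isotypic component $A$.
Since $\End^0(A)$ is a division algebra of dimension at most $4$,
the $8$-dimensional algebra $C^+(T)$ is not simple.
Hence $C^+(T)\cong D\times D$ for a quaternion algebra $D$ over $\Q$.

The two central idempotents split the fourfold into two surfaces,
each with an action of $D^{\rm op}\cong D$.
One of them is $A$ and the other is $E\times E'$.
Thus $\End^0(A)\cong D$, and $D$ is a division algebra.
As $\End^0(E\times E')$ is not commutative, it equals $M_2(K)$ with $K=\End^0(E)$.
Now $D$ does not embed into $M_2(\Q)$, so $K$ is imaginary quadratic.
The map $D\otimes K\rightarrow M_2(K)$ is a homomorphism between central simple $K$-algebras of equal dimension,
hence an isomorphism. This gives (2).

Assume (2), and put $D=\End^0(A)$ and $K=\End^0(E)$.
The quaternion algebra of a simple complex abelian surface is indefinite, see \cite[\S4]{Shimura}.
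Identify $H_1(A,\Q)$ with $D$ so that the endomorphisms act by right multiplication.
The complex structure commutes with them, so $A$ is isogenous to $A(J_1)$ for some $J_1\in D_\R$.
Since $K$ splits $D$, it embeds into $D$.
Choose $J_2\in K_\R$ with $J_2^2=-1$.
As $D$ has dimension $2$ as a left $K$-space,
each of $A(\pm J_2)$ is isogenous to the square of an elliptic curve with complex multiplication by $K$,
that is, to $E^2$.
Lemma~\ref{construction} gives (1).
\end{proof}

We will use Noot's specialization theorem \cite[Corollary~1.5]{Noot} twice.
Applied over a finitely generated field of definition, it says the following.
If $\mathcal{A}$ is an abelian scheme over a normal $k$-variety $U$ with geometric generic point $\bar\eta$,
then the specialization map $\End(\mathcal{A}_{\bar\eta})\rightarrow\End(\mathcal{A}_u)$
is bijective for some $u\in U(k)$.

\begin{Lemma}\label{existence}
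Every indefinite quaternion division algebra $D$ over $\Q$ is isomorphic to $\End^0(\Jac(C))$
for some curve $C$ of genus two over $k$.
\end{Lemma}

\begin{proof}
There are uncountably many $J_1\in D_\R$ with $J_1^2=-1$,
and only countably many lie in the real span of a proper subalgebra of $D$.
For any other $J_1$, an endomorphism of the $\Q$-space $D$ that commutes with $J_1$
commutes with all left multiplications.
Hence $\End^0(A(J_1))\cong D$.
By spreading out and applying Noot's theorem, we get such a surface over the algebraic closure of $\Q$ in $k$.
It is simple and isogenous to a principally polarized surface, hence to a Jacobian.
\end{proof}

Next we express these notions in the field $F$.
The definability of the constants is well known, see \cite{Duret}.
We need a formula that does not depend on the genus.

\begin{Lemma}\label{constants}
One formula without parameters defines $k$ in every $F$.
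\end{Lemma}

\begin{proof}
For $c\in F$ let $S_c$ be the set of $x\in F$ such that $x(x-1)(x-c)$ is a square in $F$.
Call $c$ {\em good} if every element of $S_c$ is the square of an element of $S_c$.
In that case the elements of $S_c$ are $2^n$-th powers for all $n$, so $S_c\subseteq k$.

There are infinitely many isogeny classes of elliptic curves over $k$.
So for some $c\in k\setmin\{0,1\}$, the curve $E_c:y^2=x(x-1)(x-c)$ is not a factor of $\Jac(B)$.
Then $S_c=k$, and $c$ is good.
Thus $k$ is the union of the sets $S_c$ with $c$ good.
\end{proof}

Detecting homomorphisms by quadratic twists goes back to \cite{Denef}.
The use of Noot's theorem to pass from $k(t)$ to an arbitrary function field is due to Moret-Bailly \cite{MB}.

\begin{Lemma}\label{hom}
Let $f\in k[x]$ be squarefree of even degree at least $4$, let $C$ be the smooth projective curve $y^2=f(x)$,
and let $X$ be an abelian variety over $k$.
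Then $\Hom(\Jac(C),X)\neq0$ if and only if
$$
 X\bigl(F(\sqrt{f(u)})\bigr)\neq X(F)
$$
for every $u\in F$ such that $f(u)$ is not a square in $F$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be the involution $y\mapsto-y$.
A nonconstant morphism $\varphi:C\rightarrow X$ does not factor through $\mathbb{P}^1$, so $\varphi\neq\varphi\sigma$.
If $f(u)$ is not a square, then $u\notin k$, and $(u,\sqrt{f(u)})$ is a generic point of $C$.
Its image under $\varphi$ differs from its conjugate over $F$, so it does not lie in $X(F)$.

Conversely, assume that $\Hom(\Jac(C),X)=0$.
Choose $t_0\in F\setmin k$ with only simple zeros.
Let $k'$ be the algebraic closure of $k(\tau)$, with $\tau$ an indeterminate, and put $t=t_0(t_0-\tau)\in k'(B)$.
All zeros of $t$ are simple.
Among them are a point $b_0\in B(k)$ and a point $b_1\notin B(k)$.

Let $R=k'[[\varepsilon]]$.
Write $t=\alpha/\beta$ and $x=\gamma/\delta$ in homogeneous coordinates,
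and let $\mathcal{Z}\subseteq(B\times C)_R$ be the divisor $\alpha\delta=\varepsilon\beta\gamma$.
It is proper and flat over $R$, and stable under $\sigma$.
Its generic fibre is the ramified double cover $y^2=f(t/\varepsilon)$ of $B$.
This curve is smooth, since $t/\varepsilon$ is unramified over the roots of $f$
and $x$ is unramified over all other points.
The special fibre is a nodal curve.
Its components are the curves $\{b\}\times C$ with $t(b)=0$,
and the two curves $B\times\{\infty_\pm\}$, where $\infty_\pm$ are the poles of $x$.

Let $P$ be a morphism from the geometric generic fibre to $X$. We claim that $P=P\sigma$.
The morphism $P$ is defined over the fraction field of $R'=k'[[\varepsilon^{1/e}]]$ for some $e$.
The surface $\mathcal{Z}_{R'}$ is normal, with at worst singularities of type $A_{e-1}$.
Resolving these and the indeterminacy of $P$ introduces only rational curves, and $X$ contains none.
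So $P$ extends to $\mathcal{Z}_{R'}$.

Put $Q=P-P\sigma$.
By assumption $P$ is constant on each $\{b\}\times C$, so $Q$ vanishes there.
The restriction of $Q$ to $B\times\{\infty_\pm\}$ is therefore a morphism $B_{k'}\rightarrow X_{k'}$
that vanishes at $b_0$ and $b_1$.
Since it vanishes at $b_0$, it comes from a homomorphism $\Jac(B)\rightarrow X$ and is defined over $k$.
Since $b_1$ is generic over $k$, it is zero.
Thus $Q$ vanishes on the whole special fibre.
By properness, $Q$ maps $\mathcal{Z}_{R'}$ into an affine neighbourhood of $0$,
so it is constant on the generic fibre.
As $\sigma$ has a fixed point, $Q=0$. This proves the claim.

Now regard $\tau$ and $\varepsilon$ as coordinates on $\mathbb{A}^2_k$.
Over a nonempty open subset $U$, the curves
$$
 Z_{\tau,\varepsilon}:\quad y^2=f\bigl(t_0(t_0-\tau)/\varepsilon\bigr)
$$
form a smooth projective family of ramified double covers of $B$.
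By the claim, the map $\Hom(\Jac(B),X)\rightarrow\Hom(\Jac(Z_{\tau,\varepsilon}),X)$
is surjective at the geometric generic point.
Noot's theorem for $\Jac(Z_{\tau,\varepsilon})\times X$ shows that it is surjective at some $(\tau,\varepsilon)\in U(k)$.
For this point every morphism $Z_{\tau,\varepsilon}\rightarrow X$ factors through $B$.
So for $u=t_0(t_0-\tau)/\varepsilon\in F$, the element $f(u)$ is not a square and $X(F(\sqrt{f(u)}))=X(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, ``definable'' means definable by a formula without parameters that does not depend on $F$.
By Lemma~\ref{constants} we may quantify over $k$, over $S(k)$, and over polynomials of bounded degree in $k[x]$.
For squarefree $f\in k[x]$, let $A_f$ be the Jacobian of $y^2=f(x)$.
Quadratic extensions of $F$ are uniformly interpretable in $F$.
So for $f$ of degree $4$ or $6$, Lemma~\ref{hom} shows that
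the conditions $\Hom(A_f,\mathcal{X}_s)\neq0$ and $\Hom(A_f,E_c)\neq0$ are definable.
The second one lets us express that $A_f$ is simple.

Hence condition (1) of Lemma~\ref{splitting} is a definable relation
between sextics $f$ with $A_f$ simple and quartics $g$.
To each $f$ in the domain of this relation, attach the set $\Sigma$ of primes at which $\End^0(A_f)$ ramifies.
By Lemma~\ref{existence} and the classification of quaternion algebras over $\Q$,
$\Sigma$ runs through the family $\mathcal{D}$ of all nonempty finite sets of primes of even cardinality.
To each $g$ in the range, attach $K=\End^0(A_g)$, which runs through all imaginary quadratic fields.
By Lemma~\ref{splitting}, the relation says that no prime of $\Sigma$ splits in $K$.
We denote it by $\rho(\Sigma,K)$ and recover $\mathfrak{Q}$ from it.

{\em Primes.}
The splitting of finitely many primes in an imaginary quadratic field can be prescribed arbitrarily.
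So $\Sigma\subseteq\Sigma'$ if and only if $\rho(\Sigma',K)$ implies $\rho(\Sigma,K)$ for all $K$.
This defines inclusion and equality on $\mathcal{D}$.
The minimal elements of $\mathcal{D}$ are the pairs,
and two distinct pairs are disjoint if and only if they have a least upper bound in $\mathcal{D}$.

Four distinct pairs, no two of which are disjoint, have exactly one prime $p$ in common.
We use such a quadruple as a code for $p$.
A pair contains $p$ if and only if it meets all four,
and $p\in\Sigma$ if and only if some pair contained in $\Sigma$ contains $p$.
This interprets the primes.
Every finite set of primes is the intersection of two members of $\mathcal{D}$.
So we also get the finite sets of primes, with membership and with the parity of their cardinality.

{\em Square classes.}
Every $K$ has infinitely many nonsplit primes.
Therefore $p$ splits in $K$ if and only if $\rho(\Sigma,K)$ fails for all $\Sigma$ containing $p$.
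A quadratic field is determined by its split primes, so equality of the fields $K$ is definable.
We identify $\Q(\sqrt{a})$ with the negative class $a\in G$.
The class $-1$ is definable, since it is attached to $g=x^4-1$.
We code a positive class $c$ by $-c$ in a second copy of the set of negative classes.

Let $a_1,\dots,a_4$ be negative classes.
Their product is trivial if and only if it is a square at almost all primes.
By multiplicativity of the Legendre symbol, this means that
every prime outside some finite set splits in $\Q(\sqrt{a_i})$ for an even number of indices $i$.
This condition is definable.
Taking $a_4=-1$ defines the multiplication of positive classes, and hence that of $G$.
A positive class $c$ is a square at $p$ if and only if
there is a negative class $a$ such that $a$ and $ac$ are both squares at $p$.
So being a square at $p$ is definable on all of $G$.

{\em Hilbert symbols.}
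The prime $2$ is definable, as the only $p$ for which the squares at $p$ have index greater than $4$ in $G$.
For odd $p$, inspection of the four square classes of $\Q_p$ shows that $(a,b)_p=1$ if and only if
one of $a,b,-ab$ is a square at $p$, or both $-a$ and $-b$ are squares at $p$.
The product formula then determines $(a,b)_2$ from the signs of $a$ and $b$
and the parity of the number of odd primes with $(a,b)_p=-1$.

Finally, the $j$-invariant of $A_g$ is a rational function over $\Q$ of the coefficients of $g$.
This gives the last assertion.
\end{proof}

\section{Criteria for undecidability}\label{sec2}

A prime $p$ codes a subset of any given $Y\subseteq G$, namely the set of elements of $Y$ that are squares at $p$.
A finite set of primes thus codes a family of subsets of $Y$.
If $Y$ is finite and independent, then Chebotarev's density theorem shows that every subset is coded,
and hence so is every family of subsets.
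To reach arithmetic, it remains to quantify over enough finite sets $Y$.

\begin{Lemma}\label{criterion}
Let $F^*$ be $F$ or any expansion of $F$.
Suppose that for some formula $\theta(a,\mathbf{z})$ the sets
$$
 \{a\in G: F^*\models\theta(a,\mathbf{z})\}
$$
include finite sets of unbounded cardinality as $\mathbf{z}$ varies.
Then $F^*$ interprets $(\mathbb{N},+,\cdot)$ without parameters.
In particular, $F^*$ is undecidable.
\end{Lemma}

\begin{proof}
A set $Y\subseteq G$ is finite if and only if there is a finite set of primes
such that the product of any two distinct elements of $Y$ is a nonsquare at one of them.
A finite set $Y$ is independent if and only if each $a\in Y$ is the only nonsquare of $Y$ at some prime.
So both properties are first order.

For finite sets of primes $\Sigma'\subseteq\Sigma$, let $Y(\mathbf{z},\Sigma,\Sigma')$ be the set of all $a$
that satisfy $\theta(a,\mathbf{z})$ and are nonsquares at exactly one prime of $\Sigma$, this prime lying in $\Sigma'$.
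The finite independent sets of this form make up a definable family $\mathcal{F}$.

Suppose that $\theta(\cdot,\mathbf{z})$ defines a finite set $Y$.
Choose a basis $a_1,\dots,a_n\in Y$ of the group generated by $Y$.
Then choose primes $p_1,\dots,p_n$ such that $a_i$ is a nonsquare at $p_j$ exactly when $i=j$.
The product $\prod_{i\in I}a_i$ is a nonsquare at $p_j$ exactly when $j\in I$.
So for $\Sigma=\{p_1,\dots,p_n\}$, the sets $Y(\mathbf{z},\Sigma,\Sigma')$ are precisely the subsets of $\{a_1,\dots,a_n\}$.
Since $|Y|\leq2^n$, the family $\mathcal{F}$ contains arbitrarily large sets together with all their subsets.
Call such sets {\em frames}.

Say that two disjoint sets $Y,Y'\in\mathcal{F}$ are {\em matched} if, for some bijection $\varphi:Y\rightarrow Y'$,
the family of all pairs $\{a,\varphi(a)\}$ is coded on $Y\cup Y'$ by a finite set of primes.
This relation is definable.
If $Y,Y'\in\mathcal{F}$ both have $n$ elements, then a sufficiently large frame contains
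a set $Y''$ of $n$ elements that is independent modulo the group generated by $Y\cup Y'$.
This set is matched with both $Y$ and $Y'$.
Hence equality of cardinalities is definable on $\mathcal{F}$, and the quotient is $\mathbb{N}$.

We have $l+m=n$ if and only if some member of $\mathcal{F}$ of cardinality $n$
is the disjoint union of members of cardinalities $l$ and $m$.
We have $lm=n$ if and only if there are pairwise disjoint $Y_1,Y_2,Y_3\in\mathcal{F}$ of cardinalities $l,m,n$
and a bijection $\varphi:Y_1\times Y_2\rightarrow Y_3$
such that the family of all triples $\{a,b,\varphi(a,b)\}$ is coded on $Y_1\cup Y_2\cup Y_3$.
In both cases the witnesses can be chosen inside one frame, and both conditions are first order.
\end{proof}

\begin{Corollary}\label{predicate}
Let $P\subseteq k$ be an infinite set of singular moduli
whose fields of complex multiplication have pairwise coprime discriminants.
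Then $(F,P)$ interprets $(\mathbb{N},+,\cdot)$.
If some such $P$ is definable in $F$, with or without parameters, then $F$ is undecidable.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main}, the set of classes of these discriminants is definable in $(F,P)$.
Discard $-1$ if it occurs, and call the remaining set $Z$.
Its elements are represented by pairwise coprime squarefree integers, each having a prime factor.
For $b\in G$ and a finite set of primes $\Sigma$, consider
$$
 \{a\in Z: ab\mbox{ is a square at some }p\in\Sigma\}.
$$
Every finite $Y\subseteq Z$ has this form.
Indeed, choose a prime $p_a$ dividing each $a\in Y$, let $\Sigma$ be the set of these primes,
and choose $b$ by weak approximation so that $ab$ is a square at $p_a$ for all $a\in Y$.
Then $b$ has odd valuation at $p_a$, so $a'b$ is a nonsquare at $p_a$ for every $a'\in Z\setmin\{a\}$.

Now apply Lemma~\ref{criterion}.
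For the last assertion, include the parameters that define $P$ in $\mathbf{z}$.
\end{proof}

In the other direction, a decision procedure would force a uniform bound in the geometry of curves.

\begin{Corollary}\label{gonality}
Suppose that $k(t)$ is decidable.
Then for every $d$ there is $N$ such that the Jacobian of any curve of gonality at most $d$ over $k$
has at most $N$ pairwise nonisogenous elliptic factors with complex multiplication.
\end{Corollary}

\begin{proof}
The function fields $F'$ of these curves are the extensions of $k(t)$ of degree at most $d$,
and these are uniformly interpretable in $k(t)$.
An elliptic curve $E$ over $k$ is a factor of the Jacobian if and only if $E(F')\neq E(k)$.
The isogeny class of a curve with complex multiplication is determined by its field.
By Theorem~\ref{main}, the fields that occur for a given $F'$ form a uniformly definable subset of $G$.
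This subset is finite, and Lemma~\ref{criterion} bounds its cardinality.
\end{proof}

\end{document}
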